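# The crossover for the bad configurations of random walk in random scenery in dimension two and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk with bounded steps on $\mathbb Z^d$ reads the colors of an i.i.d. scenery. A configuration of the resulting color record is bad if the conditional law of the color at time zero, given the colors at all other times, has an essential discontinuity there.

For biased simple random walk in $d\ge2$ we prove a sharp crossover, provided the dimension is large or one of the colors is rare. All configurations are bad when the drift lies in the interior of a convex body $\mathbf K$, and all are good when it lies outside $\mathbf K$. The body $\mathbf K$ is the one that governs the ballistic transition of the walk among Bernoulli obstacles. For $q$ equally likely colors, this covers all but finitely many pairs $(d,q)$.

Two of our results hold for every irreducible walk with bounded steps and every color law: all configurations are bad in the interior of $\mathbf K$, and a finite-size criterion implies that the record is Gibbs.

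## 1. Introduction

### 1.1. Random walk in random scenery

Let $X=(X_n)_{n\in\mathbb Z}$ be i.i.d. with a law $\mu$ whose support is finite and generates $\mathbb Z^d$ as a semigroup. Put $S_0=0$ and $S_n-S_{n-1}=X_n$. Independently of $X$, let $(C_x)_{x\in\mathbb Z^d}$ be i.i.d. with values in a finite set of at least two colors. We write $\theta>0$ for the probability of the rarest color. The *color record* is
$$Y=(Y_n)_{n\in\mathbb Z},\qquad Y_n:=C_{S_n}.$$
It is stationary and has full support. We ask when $Y$ is Gibbs, that is, when the law of $Y_0$ given $(Y_n)_{n\neq0}$ has a positive and continuous version.

Minimizing the Laplace transform of $\mu$ gives a unique representation
$$\mu(x)=\rho\,\nu(x)\,e^{h\cdot x},$$
where $\nu$ is a step law with mean zero and $\rho\le1$. We call $h$ the *drift*, and we write $P^\nu,E^\nu$ for the walk with step law $\nu$. If $\nu$ is the law of simple random walk with a holding probability $\varepsilon\in[0,1)$, we speak of *biased simple random walk*.

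Den Hollander, Steif and van der Wal [5] settled the continuity question for the pair $(X,Y)$ on $\mathbb Z^d$. For $Y$ alone, den Hollander and Steif [4, Conjecture 2.16] predicted a phase transition for two fair colors on $\mathbb Z$, located where the probability $p$ of a step to the right equals $\frac45$. Blachère, den Hollander and Steif [1] studied the one-sided version on $\mathbb Z$. For the walk without holding they found discontinuity everywhere when $p\in(\frac12,\frac45)$, and continuity everywhere when $p$ exceeds about $0.997$. The present paper is concerned with $d\ge2$, where we know of no earlier results.

### 1.2. Bad configurations

Let $\Omega$ be the set of color configurations on $\mathbb Z\setminus\{0\}$. An *$m$-extension* of $\eta\in\Omega$ is a word $\zeta$ on $[-n,n]\setminus\{0\}$, for some $n\ge m$, that agrees with $\eta$ on $[-m,m]\setminus\{0\}$. We write $\mathbb P(\cdot\mid\zeta)$ for conditioning on the event that $Y$ agrees with $\zeta$.

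**Definition 1.1.** A configuration $\eta$ is *bad* if there is a $\delta>0$ such that, for every $m$, some color $a$ and some $m$-extensions $\zeta,\zeta'$ of $\eta$ satisfy
$$|\mathbb P(Y_0=a\mid\zeta)-\mathbb P(Y_0=a\mid\zeta')|\ge\delta .$$
Otherwise it is *good*. The set of bad configurations is denoted by $\mathbb B$.

Conditioning on a word is an average of conditionings on longer words, so $\zeta$ and $\zeta'$ may be taken to have equal length. Every version of the conditional probability is discontinuous on $\mathbb B$, and some version is continuous off $\mathbb B$ (see [5, 10]).

### 1.3. Trap versus escape

Let $R_n$ be the number of distinct sites among $S_1,\dots,S_n$, and put
$$z_n(h):=E^\nu\big[e^{h\cdot S_n}\theta^{R_n}\big].$$
Then $\rho^nz_n(h)$ is the probability of reading the rarest color $n$ times in a row. By supermultiplicativity, $\lambda(h):=\lim_n z_n(h)^{1/n}=\sup_n z_n(h)^{1/n}$. Define
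$$\mathbf K:=\{h\in\mathbb R^d:\lambda(h)\le1\}.$$
This set is compact and convex. It contains $0$ in its interior because $|S_n|/R_n$ is bounded.

For simple random walk, $\mathbf K$ is the dual unit ball of the annealed Lyapunov norm for Bernoulli obstacles. The walk conditioned to avoid the obstacles is sub-ballistic inside $\mathbf K$ and ballistic outside it [3, 6, 7, 13]. For $d=1$ and $\theta=\frac12$, the boundary of $\mathbf K$ corresponds to $p=\frac45$. We use only the definition of $\mathbf K$.

A stretch of the record can be produced in two ways. The walk can stay in a region whose colors are dictated by distant parts of the record, or it can escape through fresh scenery. We attach a weight to each.

Call $\varphi(x):=h\cdot x$ the *height* of $x$. For a word $y=y_1\cdots y_n$ and a path $s=(s_0,\dots,s_n)$ with $s_0=0$, let
$$w(s,y):=\nu(s)\,e^{\varphi(s_n)}\,\mathbb P(C_{s_i}=y_i,\ i=1,\dots,n),$$
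where $\nu(s)$ is the probability of $s$ under $P^\nu$. Then
$$Z(y):=\sum_s w(s,y)=\rho^{-n}\,\mathbb P(Y_1\cdots Y_n=y).$$
The path $s$ is a *bridge* if $0<\varphi(s_i)\le\varphi(s_n)$ for $i=1,\dots,n$. The escape weight and the trap weight of $y$ are
$$U(y):=\sum_{s\text{ bridge}}w(s,y),\qquad T(y):=\sup_\xi P^\nu\big(\xi(S_i)=y_i,\ i=1,\dots,n\big),$$
where the supremum runs over all sceneries. Both equal $1$ on the empty word.

Concatenated bridges read disjoint sets of sites. Hence $U(yy')\ge U(y)U(y')$, while $T(yy')\le T(y)T(y')$. Consequently, the condition
$$T(y)\le Ce^{-c|y|}\,U(y)\quad\text{for all words }y\tag{1.1}$$
holds as soon as $T(y)<U(y)$ for all words of one given length. Throughout, $c$ and $C$ are positive constants that may change from line to line.

### 1.4. Main theorem

**Theorem 1.2.**

(i) *There is an absolute constant $\kappa>0$ with the following property. For biased simple random walk on $\mathbb Z^d$ with $d\ge2$ and $\theta/d\le\kappa$, with any holding probability,*
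$$\mathbb B=\Omega\ \text{ if }h\in\operatorname{int}\mathbf K,\qquad\qquad \mathbb B=\varnothing\ \text{ if }h\notin\mathbf K .$$
*In the second case (1.1) holds.*

(ii) *For any walk and any color law, (1.1) implies $\mathbb B=\varnothing$. Moreover, for large $m$, any two $m$-extensions $\zeta,\zeta'$ of the same configuration satisfy*
$$\mathbb P(Y_0=a\mid\zeta)\ge(1-Ce^{-cm})\,\mathbb P(Y_0=a\mid\zeta')\quad\text{for all colors }a .\tag{1.2}$$
*The same bound holds when we condition on positive times only.*

(iii) *For any walk and any color law, $h\in\operatorname{int}\mathbf K$ implies $\mathbb B=\Omega$. Moreover, for all $\eta\in\Omega$, $m\in\mathbb N$, $\delta>0$ and every color $a$, some $m$-extension $\zeta$ of $\eta$ satisfies $\mathbb P(Y_0=a\mid\zeta)>1-\delta$.*

Part (i) covers every color law in high dimension, and every $d\ge2$ when one color is rare. The drift may point in any direction. By (1.2), outside $\mathbf K$ the one-sided and two-sided conditional probabilities are positive and Hölder continuous. Inside $\mathbf K$, remote observations can push them to either extreme. This includes all mean-zero walks, recurrent or not.

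Condition (1.1) is preserved when $h$ is multiplied by a number larger than $1$. It holds when $\theta\nu(x)e^{h\cdot x}>1$ for some $x$. So for every $\nu$, both phases occur along every ray of drifts.

We do not treat $h\in\partial\mathbf K$, and (iii) concerns two-sided conditioning only. When $\theta/d>\kappa$, as may be the case for two fair colors in the plane, we obtain both phases but do not show that they meet.

**Conjecture 1.3.** *Theorem 1.2(i) holds without the restriction on $\theta/d$.*

From [1] we take the use of cut times and the guess that a constant record determines the threshold. Irreducible bridges and counting by local modification go back to Kesten [8], and Ioffe and Velenik [6, 7] developed the renewal theory of self-attractive walks. The induction in Section 3.5 is modeled on the Lovász local lemma in the counting form of Rosenfeld [11]. Anomalous large deviations were used to disprove the Gibbs property in [2, 9], and to exclude finitary codings of $Y$ in [12].

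Section 2 proves (ii), Section 3 verifies (1.1) in the setting of (i), and Section 4 proves (iii).

## 2. $\mathbb B=\varnothing$ when escape beats every trap

In this section we assume (1.1), so that $h\ne0$. Let $P_y(s):=w(s,y)/Z(y)$. All constants are uniform in $y$ and its length.

### 2.1. Proof of Theorem 1.2(ii): Three lemmas

**Definition 2.1.** A time $t$ is a *cut time* of $s$ if $\varphi(s_i)\le\varphi(s_t)<\varphi(s_j)$ whenever $i\le t<j$. The *crossing interval* of $t$ is $E_t:=[i,j]$, where $i$ is the first time with $\varphi(s_i)\ge\varphi(s_t)$ and $j$ is the last time with $\varphi(s_j)\le\varphi(s_t)$. Its length is $|E_t|:=j-i$.

The weight $w(s,y)$ factorizes at every cut time.

**Lemma 2.2.** *For disjoint intervals $I_1,\dots,I_k$,*
$$P_y(I_1,\dots,I_k\text{ are crossing intervals})\le\prod_{r=1}^kCe^{-c|I_r|}.$$

Given $L$, call $t$ *calm* if no crossing interval of length larger than $L$ meets $[t-L,t+L]$. For such $t$ we have $E_t\subset[t-L,t+L]$.

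**Lemma 2.3.** *There is an $L$ such that, for every interval $J$ of $m$ times,*
$$P_y(\text{at least }m/4\text{ times in }J\text{ are not calm})\le Ce^{-cm}.$$

**Lemma 2.4.** *Let $y,y'$ have equal length, and let $s,s'$ be independent with laws $P_y,P_{y'}$. For every interval $J$ of $m$ times, the probability that $s$ and $s'$ have no common cut time in $J$ is at most $Ce^{-cm}$.*

We first deduce (1.2). By averaging, we may assume that $\zeta$ and $\zeta'$ are both words on $[-n,n]\setminus\{0\}$. Let $\zeta^a$ be $\zeta$ with the letter $a$ inserted at time $0$, and start paths at time $-n-1$.

Draw $s,s'$ independently from $P_{\zeta^b}$ and $P_{\zeta'^a}$. By Lemma 2.4, with probability at least $1-Ce^{-cm}$ they have common cut times in both $[-m,-1]$ and $[1,m]$. Let $i$ be the smallest and $j$ the largest of these, and exchange the increments of the two paths on $(i,j]$.

The exchanged pieces are bridges. Hence $i$ and $j$ remain cut times, and the cut times outside $[i,j]$ do not change. The exchange is therefore injective. It produces paths for $\zeta^a$ and $\zeta'^b$ with the same product of weights. Thus
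$$(1-Ce^{-cm})\,Z(\zeta^b)Z(\zeta'^a)\le Z(\zeta^a)Z(\zeta'^b).$$
Summing over $b$ gives (1.2). In the one-sided case, exchange all increments up to time $j$. ∎

### 2.2. Proof of Lemma 2.2

Suppose that $I_r=[i_r,j_r]$, listed from left to right, are the crossing intervals of times with heights $a_r$. Then $a_1<\dots<a_k$.

Deleting the steps inside the $I_r$ leaves $k+1$ pieces. The first ends at its maximal height, the last stays strictly above its starting height, and the others are bridges. Except at its endpoints, the first piece lies below $a_1$, the last lies above $a_k$, and the piece between $I_r$ and $I_{r+1}$ lies in $(a_r,a_{r+1})$. So if we ignore the colors at the times $i_1,\dots,i_k$, which costs at most a factor $\theta^{-k}$, the pieces read disjoint sets of sites.

Fix the increments of the pieces and the displacement across each $I_r$. There are at most $C(|I_r|+1)^d$ possible displacements, and none increases the height. In any scenery, the paths on $I_r$ that read $y_{I_r}:=y_{i_r+1}\cdots y_{j_r}$ have total probability at most $T(y_{I_r})$. Averaging over the scenery, we find that the event has weight at most
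$$Z'\prod_{r=1}^kC(|I_r|+1)^d\,T(y_{I_r}),$$
where $Z'$ is the product of the total weights of the $k+1$ kinds of pieces.

On the other hand, joining such pieces by arbitrary bridges on the $I_r$ gives $Z(y)\ge Z'\prod_rU(y_{I_r})$. Now apply (1.1). ∎

### 2.3. Proof of Lemma 2.3

Let $J'$ be the $L$-neighborhood of $J$. Among the crossing intervals longer than $L$ that meet $J'$, select a disjoint family greedily in order of decreasing length. The fivefold enlargements of the selected intervals cover all times in $J$ that are not calm. On the event in question, their total length is therefore at least $m/24$.

Label each selected interval by its first point in $J'$. These labels are distinct, and at most $l+1$ intervals of length $l$ have a given label. By Lemma 2.2, the probability is at most
$$e^{-cm/48}\Big(1+\sum_{l>L}C(l+1)e^{-cl/2}\Big)^{m+2L}.$$
Take $L$ large. ∎

### 2.4. Proof of Lemma 2.4

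Fix $L$ as in Lemma 2.3. It suffices to bound the event $\mathcal E$ that there is no common cut time in $J$, while at least $m/2$ times in $J$ are calm for both paths. On $\mathcal E$, select $m'=\lfloor m/(8L+2)\rfloor$ such times at mutual distances larger than $4L$.

Choose any $k$ of the selected times. For each chosen $t$ and each of the two paths, replace all steps inside $E_t$ by a fixed step of maximal height. By the decomposition in Section 2.2, every chosen $t$ becomes a common cut time, and the product of the weights decreases by at most a factor $C^k$.

Let $t'\in J$ be at distance more than $2L$ from all chosen times. It is not a cut time of one of the original paths, and this is witnessed by the increments of that path inside $E_{t'}$. The interval $E_{t'}$ meets none of the modified intervals. This follows from calmness if $|E_{t'}|>L$, and from the distance condition otherwise. So $t'$ is still not a common cut time.

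The new pair therefore has at most $(4L+1)k$ common cut times in $J$. It determines the chosen times up to $2^{(4L+1)k}$ possibilities, and then the original pair up to $C^k$ possibilities. Hence
$$\binom{m'}{k}\,(P_y\otimes P_{y'})(\mathcal E)\le C^k .$$
Taking $k=\lfloor m'/(eC)\rfloor$ proves the lemma. ∎

## 3. $\mathbb B=\varnothing$ for $h\notin\mathbf K$ and $\theta/d$ small

In this section the walk is a biased simple random walk.

### 3.1. Proof of Theorem 1.2(i): Four lemmas

**Lemma 3.1.** *The set $\mathbf K$ does not depend on the holding probability $\varepsilon$. If (1.1) holds for $\varepsilon=0$, then it holds for every $\varepsilon\in(0,1)$.*

Except in the proof of this lemma, we now take $\varepsilon=0$. A position $i$ is a *defect* of $y$ if $y_{i-1}\ne y_{i+1}$, and $D(y)$ denotes the number of defects. Because the lattice is bipartite, a word without defects can be read along every path. The next lemma says that defects are expensive in every scenery.

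**Lemma 3.2.** *Fix a scenery $\xi$ and a word $y$ of length $n$. Let $P$ be the transition operator of simple random walk on $\ell^2(\mathbb Z^d)$, and let $\Pi_i$ be multiplication by $1\{\xi=y_i\}$. Then*
$$\|\Pi_1P\Pi_2\cdots P\Pi_n\|\le2^{-D(y)/2}.$$
*In particular, $T(y)\le(2n+1)^{d/2}\,2^{-D(y)/2}$.*

The last two lemmas say that defects are cheaper for an escaping walk:
$$U(y)\ge c\,e^{c|y|}\,2^{-D(y)/2}\quad\text{for all words }y.\tag{3.1}$$

**Lemma 3.3.** *For each $d\ge2$ there is a $\theta_0(d)>0$ such that (3.1) holds whenever $\theta\le\theta_0(d)$ and $h\notin\mathbf K$.*

**Lemma 3.4.** *There is a $d_0$ such that (3.1) holds for every color law whenever $d\ge d_0$ and $h\notin\mathbf K$.*

Lemma 3.2 and (3.1) give (1.1). So Theorem 1.2(i) follows from these four lemmas and parts (ii) and (iii), with $\kappa:=\min_{2\le d\le d_0}\theta_0(d)/d$.

We will use one further inequality. Split a path at the last time of minimal height, and again at the last subsequent time of maximal height. The middle piece is a bridge or is empty, and the outer pieces do not increase the height. Summing over the endpoint of the first piece gives, for $|y|=n$,
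$$Z(y)\le(2n+1)^d\sum_{y=y'y''y'''}T(y')\,U(y'')\,T(y''').\tag{3.2}$$

### 3.2. Proof of Lemma 3.1

We mark quantities for the walk with holding by a superscript $\varepsilon$. Conditioning on the number of jumps gives $\lambda^\varepsilon=\varepsilon+(1-\varepsilon)\lambda$, which proves the first claim.

Let $J$ range over the subsets of $\{2,\dots,n\}$ that contain every $i$ with $y_i\ne y_{i-1}$. Write $y_J$ for the corresponding subsequence of letters, and put $\pi(J):=(1-\varepsilon)^{|J|}\varepsilon^{n-1-|J|}$. Conditioning on the set of jump times gives
$$T^\varepsilon(y)\le\sum_J\pi(J)\,T(y_J),\qquad U^\varepsilon(y)\ge c\sum_J\pi(J)\,U(y_J).$$
By (1.1), the sets with $|J|\ge\delta n$ contribute at most $Ce^{-c\delta n}U^\varepsilon(y)$ to the first sum.

Smaller sets occur only if $y$ changes color fewer than $\delta n$ times. They contribute at most $C\varepsilon^ne^{f(\delta)n}$, where $f(\delta)\to0$ as $\delta\downarrow0$. Straight paths show that $U(u)\ge\beta^{|u|}$ for all words $u$ and some $\beta\in(0,1)$. So in this case
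$$U^\varepsilon(y)\ge c\,e^{-C\delta n}\big(\varepsilon+(1-\varepsilon)\beta\big)^n,$$
which is exponentially larger when $\delta$ is small. ∎

### 3.3. Proof of Lemma 3.2

Let $i$ be a defect. The self-adjoint operator $M:=P\Pi_iP$ satisfies $0\le M\le1$, and $\Pi_{i-1}\Pi_{i+1}=0$. Hence
$$\|\Pi_{i-1}M\Pi_{i+1}\|=\|\Pi_{i-1}(M-\tfrac12)\Pi_{i+1}\|\le\tfrac12 .$$
We can choose at least $D(y)/2$ defects at mutual distances at least $2$. Each contributes a separate factor $\frac12$, and all other factors are contractions. For the bound on $T(y)$, apply the operator to the indicator of $[-n,n]^d$. ∎

### 3.4. Proof of Lemma 3.3

A bridge is *irreducible* if it has no cut time strictly between its endpoints. Every bridge is a unique concatenation of irreducible ones. Give an irreducible bridge $\gamma$ of length $n=|\gamma|$ the weight
$$w_h(\gamma):=\nu(\gamma)\,e^{\varphi(\gamma_n)}\,\theta^{R_n(\gamma)} .$$
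Let $H$ be the maximal height of a step, and call a step *steep* if its height exceeds $H/2$. Put
$$V(h):=\sum_{e\text{ steep}}\theta e^{h\cdot e}.$$
Steps 1 and 2 apply to any $h\neq0$ with $V(h)\le2d$, and their constants depend only on $d$. For such $h$, a step $e$ that is not steep has
$$\theta e^{h\cdot e}\le\theta e^{H/2}\le\sqrt{2d\theta}.$$

**1. Irreducible bridges are nearly one-dimensional.** Let $A$ be the set of the $r+1$ sites of $\gamma$, viewed as an induced subgraph of $\mathbb Z^d$. Let $\chi$ be a shortest path in $A$ from $0$ to the endpoint of $\gamma$. The *flaws* of $\gamma$ are the sites of $A$ outside $\chi$ and the steps of $\chi$ that are not steep. Denote their number by $j$. We claim that, for small $\theta$,
$$\sum_{\gamma:\,j=0}|\gamma|\,w_h(\gamma)<\infty,\qquad\sum_{\gamma:\,j\ge1}|\gamma|\,w_h(\gamma)\le C\theta^{1/4}.\tag{3.3}$$

The path $\chi$ has $r-j$ steep steps. Call all other edges of $A$ *exceptional*. Since $\chi$ has no chords, there are at most $2dj$ of them. A steep step of $\chi$ is *clean* if its closed range of heights meets that of no exceptional edge.

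The steep steps that are not clean lie in a set of heights of Lebesgue measure at most $6dHj$. The path $\chi$ crosses each height upwards at most once more than downwards, and its total descent is at most $Hj$. Hence at most $(12d+2)j$ steep steps are not clean, and at least $r-14dj$ are clean.

The endpoints of a clean step have degree at most $2$ in $A$, and no other edge of $A$ crosses the heights between them. So $\gamma$ traverses a clean step an odd number of times. If it does so only once, then it does so at a cut time, which must be $0$. Thus $\gamma$ makes at least $3(r-14dj-1)$ steps from sites of degree at most $2$.

Each such step of simple random walk stays in $A$ with probability at most $1/d$. The exit time $\tau$ from $A$ satisfies $E^\nu\tau^{20}\le Cr^{40}$. By Hölder's inequality, for given $A$ and $\chi$,
$$\sum_\gamma|\gamma|\,\nu(\gamma)\le Cr^4\big(d^{-3(r-14dj-1)}\big)^{9/10}\le C^{j+1}r^4d^{-2.7r}.$$

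The remaining factor $e^{\varphi(\gamma_n)}\theta^r$ is the product of $\theta e^{h\cdot e}$ over the steps of $\chi$, times $\theta$ for each site outside $\chi$. Each flaw therefore carries a factor at most $C\theta^{1/2}$. Given $\chi$, exploring neighbors one at a time shows that there are at most $\binom{2d(r+1)}{i}$ sets $A$ with $i$ further sites. So the terms with given $r$ and $j\ge1$ add up to at most
$$C\theta^{1/4}\,r^4d^{-2.7r}\,(2d+C\theta^{1/4})^r\,(1+C\theta^{1/4})^{2d(r+1)} .$$
The terms with $j=0$ add up to at most $Cr^4d^{-2.7r}(2d)^r$. Since $2d^{-1.7}<1$ for $d\ge2$, (3.3) follows.

**2. Bridges without flaws.** If $j=0$, then $A$ is a path of steep steps, and $\gamma$ projects to an irreducible nearest-neighbor bridge $b$ on $\mathbb Z$. If $b$ ends at $r$, then the bridges that project to $b$ have total weight
$$(2d)^{-|b|}\,V(h)^r.\tag{3.4}$$
Let $V_*:=d+\sqrt{d^2-1}$. When $V(h)=V_*$, (3.4) is the probability of $b$ for the walk on $\mathbb Z$ that steps to the left with probability
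$$\beta:=\frac1{2dV_*}\le\frac{2-\sqrt3}4$$
and to the right otherwise.

The probability that the first $n$ steps of this walk form a bridge tends to $(1-2\beta)^2/(1-\beta)$. By the renewal theorem, for $V(h)=V_*$ the weights (3.4) sum to $1$, and their mean length is
$$\frac{1-\beta}{(1-2\beta)^2}\le\frac{2+\sqrt3}3<1.245 .\tag{3.5}$$

**3. The critical law.** Now fix $h\notin\mathbf K$. The set of irreducible bridges is the same for all drifts $th$ with $t>0$. By Steps 1 and 2, $\sum_\gamma w_{th}(\gamma)$ is continuous in $t$ while $V(th)\le2d$. It is less than $1$ for small $t$, and it is at least $1$ when $V(th)=2d$.

Hence $Q:=w_{t_0h}$ is a probability law for some $t_0>0$, and necessarily $V(t_0h)\le V_*$. By (3.3) and (3.5), for small $\theta$,
$$\sum_\gamma(|\gamma|-1)\,Q(\gamma)\le\tfrac14 .\tag{3.6}$$

At drift $t_0h$, the values of $U$ on constant words of the rarest color form a renewal sequence, so they are at most $1$. By (3.2), $t_0h\in\mathbf K$. Convexity of $\mathbf K$ gives $t_0<1$. Therefore $w_h(\gamma)\ge e^cQ(\gamma)$ for all $\gamma$, with $c>0$ depending on $h$.

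**4. Passing the defects.** Fix $y$ of length $n$. A bridge $\gamma$ is *admissible at time $t$* if $\{t+1,\dots,t+|\gamma|\}$ does not contain both $i-1$ and $i+1$ for any defect $i$. Let $\epsilon_t$ be the $Q$-probability of not being admissible at time $t$. By (3.6), $\epsilon_t\le\frac14$ and $\sum_t\epsilon_t\le D(y)/4$. Consequently,
$$\prod_t(1-\epsilon_t)\ge(\tfrac34)^{D(y)}\ge2^{-D(y)/2}.$$

Build a path by concatenation: at each renewal time $t$, draw the next piece from $Q$ conditioned to be admissible at $t$. This path can read $y$, with a color probability of at least $\theta$ per site. The product of the $Q$-weights of its first $k$ pieces is at least $2^{-D(y)/2}$ times the probability of drawing them.

The tail of each length is at most $\frac43$ times its tail under $Q$. So there is an $L$, independent of $y$, such that for large $n$ the following has probability at least $\frac14$: some renewal time in $[n-L,n]$ is preceded by at least $\lfloor n/10\rfloor$ pieces. It follows that, for some $t\in[n-L,n]$,
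$$U(y_1\cdots y_t)\ge\frac{e^{c\lfloor n/10\rfloor}}{4(L+1)}\,2^{-D(y)/2}.$$
Completing the bridge by at most $L$ straight steps gives (3.1). ∎

### 3.5. Proof of Lemma 3.4

Let $p_k:=P^\nu(S_k=0)$. For even $k$, this is the $k$th moment of the average of $d$ independent cosines of uniform angles. By Jensen's inequality it is nonincreasing in $d$, and for $k\ge2$ it tends to $0$ as $d\to\infty$. For $d=9$ it is $O(k^{-9/2})$. By dominated convergence we can choose $d_0$ such that
$$\sum_{k\ge2}k\sqrt{p_k}\le\tfrac1{10}\qquad\text{for }d\ge d_0.\tag{3.7}$$

Give every color probability $\theta$, and assign the remaining mass to a dummy color that occurs in no word. This can only decrease $U$. Every path that can read a word now has color probability exactly $\theta^{R_n}$. In particular, $Z(u)=z_{|u|}(h)$ when $u$ has no defects.

We will erase loops. In a fixed scenery, consider the loops of length $k$ at a given site that read a given word with $D$ defects. Their total probability is at most $p_k$, and by Lemma 3.2 it is at most $2^{-D/2}$. Hence it is at most
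$$\sqrt{p_k}\;2^{-D/4}.\tag{3.8}$$

**1. Removing defects one at a time.** Fix $y$ of length $n\ge2$ and a large $N$. Write $y_i^j:=y_i\cdots y_j$. For $1\le t\le n$ and a color $a$, consider the left-infinite word
$$\cdots a\,y_t\,a\,y_t\,y_{t+1}\cdots y_n ,$$
indexed by the integers up to $n$. Let $F(t,a)$ be the sum of $Z$ over its suffixes of lengths $1,\dots,N$, and put $\Phi(t):=\max_aF(t,a)$. Note that
$$F(t,y_{t-1})=F(t-1,y_t).\tag{3.9}$$
We show by backward induction on $t$ that
$$\Phi(t)\le2^{1/4}\min_aF(t,a).\tag{3.10}$$
For $t=n$ this holds because $F(n,a)=\sum_{k=1}^Nz_k(h)=:\Sigma(N)$ for all $a$.

A path that contributes to $F(t,a)$ contributes equally to $F(t,a')$, unless it has a loop $s_i=s_j$ with $i<t<j$ and $t-i$ odd. In that case $a=y_j$, and erasing the loop leaves a path that contributes to $F(j,y_t)$. We bound the loop by (3.8) in each scenery and then average over the scenery. This gives
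$$F(t,a)-F(t,a')\le\sum_{i<t<j\le n}\sqrt{p_{j-i}}\;2^{-D(y_t^j)/4}\,\Phi(j).$$

By (3.9), the quantity $F(u,y_{u+1})$ equals $F(u-1,y_u)$ unless $u$ is a defect. At a defect $u>t$, it is at most $2^{1/4}F(u-1,y_u)$ by the induction hypothesis. Using the hypothesis once more at $j$, we get
$$\Phi(j)\le2^{(1+D(y_t^j))/4}\,\Phi(t).$$
Together with (3.7), this gives $F(t,a)-F(t,a')\le2^{1/4}\Phi(t)/10$. Since $1-2^{1/4}/10>2^{-1/4}$, (3.10) follows.

Applying (3.9) and (3.10) along the whole word yields
$$F(1,y_2)\ge2^{-D(y)/4}\,\Sigma(N).\tag{3.11}$$

**2. Removing the periodic past.** The suffixes of length at most $n$ contribute $O(1)$ to $F(1,y_2)$ as $N\to\infty$. For a longer suffix, let $j\ge0$ be the last time at which the path visits a site that it read at some time $i\le0$. Erase the loop from $i$ to $j$. The two remaining parts read disjoint sets of sites. Hence (3.7) and (3.8) give
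$$F(1,y_2)\le O(1)+2\,\Sigma(N-n)\sum_{j=0}^n2^{-D(y_1^j)/4}\,Z(y_{j+1}^n).$$

Choose $1<\lambda_1<\lambda(h)$. There are arbitrarily large $N$ with $\Sigma(N)\ge\lambda_1^n\,\Sigma(N-n)$. Letting $N\to\infty$ along these and using (3.11), we find a suffix $u$ of $y$ with
$$2^{D(u)/4}Z(u)\ge c\lambda_1^n/n .$$
By (3.2) and Lemma 3.2, $u$ contains a block $v$ of consecutive letters with
$$2^{D(v)/4}\,U(v)\ge\lambda_1^n\,n^{-C}.\tag{3.12}$$

**3. From a block to the whole word.** The function $g(y):=\log\big(2^{D(y)/4}U(y)\big)$ is superadditive under concatenation. So $\alpha:=\lim_nn^{-1}\min_{|y|=n}g(y)$ exists, and it is finite.

Suppose that $\alpha\le0$. Write $y=y'vy''$ with $v$ as in (3.12). Uniformly in $y$, we have $g(y')+g(y'')\ge\alpha n-o(n)$. Hence $\alpha\ge\alpha+\log\lambda_1$, which is absurd. Thus $\alpha>0$, and this implies (3.1). ∎

## 4. $\mathbb B=\Omega$ for $h\in\operatorname{int}\mathbf K$

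We return to an arbitrary walk. The idea is that long runs of the rarest color keep the walk from escaping. In short windows between such runs, it then moves at little cost like the mean-zero walk in a scenery of our choice.

### 4.1. Proof of Theorem 1.2(iii): Two lemmas

Call the rarest color $B$, and let $W$ be another color. Let $\ell$ be a large multiple of the period of the walk, and put $k:=\ell^8$. Divide the times $1,\dots,N$, with $N=n(k+\ell)$, into $n$ rounds. Each round consists of $k$ times followed by a *window* of $\ell$ times. Let $\mathcal A$ be the event that $Y$ equals $B$ at all these times outside the windows.

**Lemma 4.1.** *If $h\in\operatorname{int}\mathbf K$ and $\ell$ is large, then $\mathbb P(\mathcal A)\le\rho^Ne^{\ell^2+n}$ for all $n$.*

Fix $\eta,m,\delta$ and $a$ as in the theorem. For a color $b$ and an integer $M$, define
$$v_b:=\eta_{-m}\cdots\eta_{-1}\,b\,\eta_1\cdots\eta_m,\qquad u_b:=W^M\,B\,v_b\,W\,B^M .$$
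Cut each window into $\lfloor\ell/Q\rfloor$ slots of $Q\ge|u_b|$ consecutive times. A slot is a *match* if the record in it begins with some $u_b$. The position of the letter $b$ is the *center* of the slot.

Let $\mathcal F$ be the event that there are at least $\alpha\ell n$ matches, and that at most a fraction $\delta/2$ of them have a color other than $a$ at their center.

**Lemma 4.2.** *There are $M,Q$ and $\alpha,c>0$, independent of $\ell$, such that for large $\ell$ and all $n$,*
$$\mathbb P(\mathcal A\cap\mathcal F)\ge c_\ell\,\rho^N\big(c\,k^{-d-2}\big)^n,$$
*where $c_\ell>0$ does not depend on $n$.*

Suppose that $\mathbb P(Y_0\ne a\mid\zeta)\ge\delta$ for all $m$-extensions $\zeta$ of $\eta$. Condition on all of $Y_1,\dots,Y_N$ except the centers of the slots. This determines whether $\mathcal A$ occurs and which slots are matches.

By stationarity and averaging, the center of each match differs from $a$ with probability at least $\delta$, even given all other centers. Comparison with a binomial law yields
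$$\mathbb P(\mathcal F\mid\mathcal A)\le e^{-\delta\alpha\ell n/8}.$$
Combining this with the two lemmas and letting $n\to\infty$, we get $c\,k^{-d-2}\le e^{1-\delta\alpha\ell/8}$. This is false for large $\ell$.

Hence some $m$-extension satisfies $\mathbb P(Y_0=a\mid\zeta)>1-\delta$. Since the color $a$ is arbitrary, $\eta$ is bad. ∎

### 4.2. Proof of Lemma 4.1

If $h=0$, then $\rho=1$ and there is nothing to prove. Otherwise choose $\sigma>0$ with $(1+\sigma)h\in\mathbf K$. Let $H$ be the largest absolute height of a step, and put $r:=\ell^2$. We have
$$\rho^{-N}\mathbb P(\mathcal A)=E^\nu\big[e^{\varphi(S_N)}\,\mathbb P(\mathcal A\mid S)\big].$$

Let $j\ge0$ be the smallest integer with $\varphi(S_N)<(j+1)r$. For $i=1,\dots,j$, let $t_i$ be the first time with height at least $ir$. Let $t_i'$ be the last time before $t_i$ with height at most $(i-1)r+H$. Then $t'_1<t_1\le t'_2<t_2\le\cdots$.

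Strictly between $t'_i$ and $t_i$, the heights lie in $((i-1)r,ir)$. So these pieces read disjoint sets of sites. For $t'<t$, let $R^*$ be the number of distinct sites visited at the times in $(t',t)$ that lie outside the windows. Define
$$\omega(t',t):=e^r\,E^\nu\Big[\theta^{R^*};\ \varphi(S_t-S_{t'})\ge r-H,\ \max_{t'\le u\le t}|\varphi(S_u-S_{t'})|\le2r\Big].$$
Summing over $j$ and the times $t_i',t_i$, and using independence of the increments, we obtain
$$\rho^{-N}\mathbb P(\mathcal A)\le e^r\prod_{t'=0}^{N-1}\Big(1+\sum_{t>t'}\omega(t',t)\Big).\tag{4.1}$$

If $t-t'\le k$, then $(t',t)$ meets at most one window. So $R^*$ is at least the range of the piece minus $\ell+1$. Since $z_{t-t'}((1+\sigma)h)\le1$, we get
$$\omega(t',t)\le\theta^{-\ell-1}e^{r-(1+\sigma)(r-H)}\le C\theta^{-\ell}e^{-\sigma\ell^2}.$$

If $t-t'>k$, we use that a nondegenerate mean-zero walk with bounded steps stays in $[-2r,2r]$ for $u$ steps with probability at most $Ce^{-cu/r^2}$. This gives
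$$\omega(t',t)\le Ce^{\ell^2-c(t-t')/\ell^4}.$$
For large $\ell$ it follows that $\sum_t\omega(t',t)\le1/(k+\ell)$. Insert this into (4.1). ∎

### 4.3. Proof of Lemma 4.2

**1. A layered scenery.** Let $\Delta$ be the largest absolute value of the first coordinate of a step. After a reflection, we may assume that some step has first coordinate $+\Delta$. The *layers* are the sets $\{x:\lfloor x_1/\Delta\rfloor=i\}$. A step changes the layer index by at most $1$, and a step with first coordinate $\Delta$ increases it by exactly $1$.

Color the layers periodically according to the word
$$W^L\,B\,v_a\,W\,B^L\,W\,\bar v_a\,B,$$
where $\bar v_a$ is the reversal of $v_a$. Place the hyperplane $x_1=0$ inside the run $B^L$. Call the runs $W^L$ and $B^L$ *thick*. Every other run of equally colored layers has at most $2m+3$ layers.

Start the $\nu$-walk with its first coordinate uniform over one period. Let $\alpha_b$ be the probability that its record in this scenery begins with $u_b$.

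A constant stretch of the record is read within a single run of layers. Suppose that both $W^M$ and $B^M$ are read in thick runs. Then the walk passes from one to the other in $2m+4$ steps, across $2m+3$ intermediate layers. It must cross one layer per step, which forces $b=a$. So for $b\ne a$, the walk spends $M$ consecutive times in a run of at most $2m+3$ layers. Hence
$$\sum_{b\ne a}\alpha_b\le Ce^{-c_mM},$$
where $c_m>0$ does not depend on $L$.

The walk can also stay for $M$ steps in a thick white run, climb one layer per step to the middle of the next thick black run, and stay there for $M$ steps. It then reads $u_a$ starting at one of at most $L+1$ times. By stationarity,
$$\alpha_a\ge c(m,L)\,e^{-CM/L^2}.$$
Choose first $L$ and then $M$ so large that $\sum_{b\ne a}\alpha_b\le\delta\alpha_a/8$.

Let $Q$ be a prime larger than both $|u_a|$ and the period of the scenery. Observed every $Q$ steps, the first coordinate of the walk modulo this period is an irreducible Markov chain with uniform invariant law.

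Call a window *typical* if it has at least $\alpha_a\ell/(2Q)$ matches with center $a$, and at most $\delta\alpha_a\ell/(4Q)$ other matches. By the large deviation bound for finite Markov chains, a window read from the origin in this scenery is typical with probability at least $1-Ce^{-c\ell}$. If all windows are typical, then $\mathcal F$ occurs with $\alpha:=\alpha_a/(2Q)$.

**2. Planting the scenery.** Let $\xi$ agree with the layered scenery on $\{x_1\ge0\}$ and equal $B$ on $\{x_1\le0\}$.

Every loop has a cyclic shift that stays in a given one of these two half-spaces. By the local limit theorem, for large multiples $j$ of the period, the $\nu$-walk therefore makes a loop of length $j$ in a given half-space with probability at least $cj^{-d/2-1}$.

In each round, require a loop of length $k$ in $\{x_1\le0\}$, followed by a loop of length $\ell$ in $\{x_1\ge0\}$ that reads a typical window. For large $\ell$, this has probability at least $ck^{-d-2}$ per round.

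Such a path ends at the origin, so its probability under $\mu$ is $\rho^N$ times its probability under $\nu$. It stays within distance $Ck$ of the origin. The random scenery agrees with $\xi$ in that region with a probability $c_\ell>0$ that does not depend on $n$, and then $\mathcal A\cap\mathcal F$ occurs. ∎
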